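\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the descent of F split type and globally F regular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an open subset of a projective variety of F split type or of globally F regular type. We prove that $Y$ is of the same type whenever a morphism $f:X\to Y$ makes $\cO_Y$ a direct summand of $f_*\cO_X$ in characteristic zero. This answers a question of Sun and Zhou for such $X$. We also prove that pure subrings of Gorenstein, normal $\mathbb{Q}$-Gorenstein or graded rings of dense F pure type are of dense F pure type. Purity is in general lost modulo $p$. We show that one coherent subsheaf of $f_*\cO_X$, independent of $p$, receives all the Frobenius splittings that are needed.
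\end{abstract}

\maketitle

\section{Introduction}

F split varieties were introduced by Mehta and Ramanathan \cite{MR}, and globally F regular varieties by Smith \cite{Sm}. In positive characteristic both classes are closed under direct summands: if $f:X\to Y$ is a morphism of normal varieties and $\cO_Y\to f_*\cO_X$ splits, then either property passes from $X$ to $Y$. One simply composes the two splittings.

A variety in characteristic zero is of \emph{F split type}, or of \emph{globally F regular type}, if a dense set of its reductions has the corresponding property. For these notions the argument above breaks down, because $f_*\cO_X$ is not coherent and a splitting of $\cO_Y\to f_*\cO_X$ may have every prime in its denominators. For example, the maximal minors of a generic $2\times3$ matrix generate a direct summand of the polynomial ring in characteristic zero, but in no positive characteristic \cite{HJPS}.

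Sun and Zhou met this difficulty when they proved that moduli spaces of parabolic vector bundles with fixed determinant are of globally F regular type. They asked whether globally F regular type descends along every morphism for which $\cO_Y\to f_*\cO_X$ splits \cite[Question 2.7]{SZ}. In their application $X$ is an open subset of a Fano variety. They avoided the question by imposing a base change condition, called $p$-compatibility, and by checking it for certain GIT quotients. Wang and Wen \cite{WW} used the same condition for parabolic symplectic and orthogonal bundles.

The local form of the problem is modelled on Boutot's theorem that pure subrings of rational singularities are rational \cite{Bo}. Zhuang \cite{Zh} proved the analogue for klt type, extending \cite{Sch} and \cite{BGLM}, and Ajit and Apsley \cite{AA} gave a proof by reduction modulo $p$. Godfrey and Murayama \cite{GM} treated Du Bois singularities. For dense F pure type, Yamaguchi \cite[Theorem 4.14]{Ya} proved descent when the \emph{subring} is normal and $\mathbb{Q}$-Gorenstein. That hypothesis often fails for quotients, even for quotients of a vector space by a torus. Results on klt singularities do not settle these problems: F split varieties need not be klt, and the question of Schwede and Smith \cite[Section 7]{SS}, whether globally F regular type implies Fano type, is open.

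In this paper we prove descent with no hypothesis on the target and no base change condition. The statements hold prime by prime. This matters for F splitting, where the set of good primes is governed by ordinarity. We work over an algebraically closed field $K$ of characteristic zero.

\begin{thm}[Main theorem, see Theorem \ref{main}]\label{A}
Let $X$ be an open subscheme of a projective $K$-scheme $Z$, and let $f:X\to Y$ be a morphism such that $\cO_Y\to f_*\cO_X$ splits. For almost all reductions $s$:
\begin{enumerate}
\item if $Z_s$ is F split, then so is $Y_s$;
\item if $Z$ is a normal variety and $Z_s$ is globally F regular, then so is $Y_s$.
\end{enumerate}
In particular F split type and globally F regular type pass from $Z$ to $Y$.
\end{thm}

\begin{thm}[see Corollaries \ref{Fpure} and \ref{graded}]\label{B}
Let $R\subset S$ be a pure extension of finitely generated $K$-algebras. Assume that $S$ is Gorenstein, or a normal $\mathbb{Q}$-Gorenstein domain, or $\mathbb{N}$-graded with $S_0=K$. For almost all reductions $s$, if $S_s$ is F pure then so is $R_s$. In particular, if $S$ is of dense F pure type then so is $R$.
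\end{thm}

In the first two cases of Theorem \ref{B} we prove more. Although $R_s\to S_s$ need not be pure, every $p^{-e}$-linear map of $S_s$ descends pointwise to $R_s$ (Theorem \ref{local}). Thus F purity of pairs descends for all ideals of $R_s$ and all exponents at once, including ideals that vary with the prime. Another consequence is that good moduli spaces of normal crossing stacks are F pure in almost all reductions (Corollary \ref{stack}).

We do not settle the question of Sun and Zhou for arbitrary $X$. Our method needs a bound, independent of $p$, on the poles at infinity of the Frobenius splittings of $X_s$, and the hypotheses above serve only to provide it.

The proof combines two older ideas. The first, due to Anderson \cite{An} and developed by Blickle \cite{Bl} under the name of gauge boundedness, is that a $p^{-e}$-linear map divides degrees by $p^e$ up to a constant. We make this uniform in $p$, so that the splittings of $X_s$ carry $\cO_{Y_s}$ into the reduction of a fixed coherent subsheaf $\cM\subset f_*\cO_X$. The second is the generic freeness lemma of Hochster and Roberts \cite{HR74}, which they used to preserve finitely many consequences of purity modulo $p$. It shows that $\cM_s$ is still a subsheaf of $f_{s*}\cO_{X_s}$. Only the retraction $\cM\to\cO_Y$ then has to be reduced modulo $p$.

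The sections are arranged as follows.

In Section \ref{basics}, we fix our conventions on reductions, Cartier maps and split morphisms.

In Section \ref{bounded}, we introduce bounded families of Cartier maps and construct them.

In Section \ref{key}, we construct the sheaf $\cM$.

In Section \ref{pure}, we prove the local results.

In Section \ref{global}, we prove the main theorem and apply it to quotients and moduli spaces.

\section{Basics of reduction modulo $p$}\label{basics}

\subsection{Models and reductions}
All $K$-schemes are separated and of finite type, and varieties are integral. A \emph{model} of a $K$-scheme $X$ is a flat separated scheme $X_A$ of finite type over a finitely generated subring $A\subset K$, with $X_A\otimes_AK=X$. Models of morphisms, coherent sheaves and divisors are defined in the same way. A \emph{reduction} is a ring homomorphism $s:A\to k=\overline{\mathbb{F}}_p$ for some prime $p$, and a subscript $s$ denotes base change along it.

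To \emph{enlarge} $A$ is to replace it by a larger finitely generated subring $A'\subset K$ and to base change all models. A reduction $s'$ of $A'$ restricts to a reduction $s$ of $A$, and $X_{s'}=X_s$. So a statement that holds for all reductions continues to hold when $A$ is enlarged. We say that a statement holds for \emph{almost all} $s$ if it holds for all reductions after enlarging $A$.

A set of reductions is \emph{dense} if their kernels are dense in $\Spec A$. The extensions of a dense set of reductions to $A'$ again form a dense set.

\subsection{Cartier maps}
We always write $q=p^e$ with $e\geq1$. A \emph{Cartier map of level $e$} on $X_s$ is an $\cO_{X_s}$-linear map $\varphi:F^e_*\cO_{X_s}\to\cO_{X_s}$. Equivalently, it is an additive endomorphism of $\cO_{X_s}$ with $\varphi(a^qb)=a\varphi(b)$. It is a \emph{splitting} if $\varphi(1)=1$.

\begin{defn}
The scheme $X_s$ is \emph{F split} if it has a splitting. A normal variety $X_s$ is \emph{globally F regular} if for every effective Weil divisor $D$ there is an $e$ such that $\cO_{X_s}\to F^e_*\cO_{X_s}(D)$ splits. For rings these properties are called \emph{F pure} and \emph{strongly F regular}, and they can be checked at the maximal ideals.

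We say that $X$ is of \emph{F split type} (for rings, of \emph{dense F pure type}) or of \emph{globally F regular type} if $X_s$ has the property for a dense set of $s$.
\end{defn}

Both properties pass to open subsets. On a normal variety they can be checked outside a closed subset of codimension at least two.

\subsection{Split morphisms and generic freeness}

\begin{defn}
A morphism $f:X\to Y$ of $K$-schemes is \emph{finitely split} if, for every coherent $\cO_Y$-submodule $\cM\subset f_*\cO_X$ containing $1$, there is an $\cO_Y$-linear map $\rho:\cM\to\cO_Y$ with $\rho(1)=1$.
\end{defn}

This holds if $\cO_Y\to f_*\cO_X$ splits. For a morphism of affine schemes it is equivalent to purity of the ring map \cite[Corollary 5.3]{HR76}. It is preserved by restriction to open subsets of $Y$, because coherent subsheaves extend.

\begin{lem}\label{normal}
If $f$ is finitely split and $X$ is a normal variety, then $Y$ is a normal variety and $f$ is dominant.
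\end{lem}

\begin{proof}
For a nonempty affine open $V=\Spec R\subset Y$, the ring $R$ embeds in the normal domain $\Gamma(f^{-1}V,\cO_X)$. Hence $Y$ is integral and $f$ is dominant. If $a/b$ is integral over $R$, then $a=bu$ with $u\in\Gamma(f^{-1}V,\cO_X)$. A retraction $\rho:R+Ru\to R$ gives $a=b\rho(u)$, so $a/b\in R$.
\end{proof}

We use the following case of \cite[Lemma 8.1]{HR74}. Let $A$ be a Noetherian domain, $R$ a finitely generated $A$-algebra, $S$ a finitely generated $R$-algebra, and $M\subset S$ a finitely generated $R$-submodule. Then $(S/M)[1/a]$ is free over $A[1/a]$ for some nonzero $a\in A$. Note that $S/M$ need not be a finitely generated $R$-module.

\begin{lem}\label{free}
Let $A\subset K$ be a finitely generated subring, and let $R,S,M$ be as above.
\begin{enumerate}
\item The map $M_s\to S_s$ is injective for almost all $s$.
\item Let $N$ be a finitely generated $A$-module and $\delta:N\to S$ an $A$-linear map. Then $(\ker\delta)_s\to\ker(\delta_s)$ is surjective for almost all $s$.
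\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds as soon as $S/M$ is flat over $A$. For (2), put $N'=\delta(N)$. The sequence $(\ker\delta)_s\to N_s\to N'_s$ is exact, and $N'_s\to S_s$ is injective by (1) with $R=A$.
\end{proof}

\section{Bounded families of Cartier maps}\label{bounded}

A \emph{family of Cartier maps} $\cC$ on $X$ consists of a model of $X$ and, for each reduction $s$, a set $\cC_s$ of Cartier maps on $X_s$. The sets may be empty, their members may have different levels, and no compatibility between different $s$ is required. For functions $g_1,\dots,g_n$ we write $g^a=g_1^{a_1}\cdots g_n^{a_n}$ and $|a|=\sum a_i$. The notation $a<q$ means that $0\leq a_i<q$ for every $i$.

\begin{defn}\label{defbounded}
The family $\cC$ is \emph{bounded on} an affine open subset $U\subset X$ if the following holds for every finite list $g_1,\dots,g_n\in\Gamma(U,\cO)$, with repetitions allowed. After enlarging $A$, there is a finitely generated $A$-submodule $N\subset\Gamma(U_A,\cO)$ such that
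\[
\varphi(g^a)\in\operatorname{Im}\big(N_s\to\Gamma(U_s,\cO)\big)
\]
for all $s$, all $e$, all $\varphi\in\cC_s$ of level $e$, and all $a<q$. The family is \emph{bounded} if it is bounded on each member of some affine open cover of $X$.
\end{defn}

\begin{lem}\label{localize}
If $\cC$ is bounded on $U$, then it is bounded on every principal open subset of $U$. Hence a bounded family restricts to a bounded family on any open subscheme.
\end{lem}

\begin{proof}
Let the subset be $\{t\neq0\}$. Replacing $t$ by a power, we may write $g_i=G_i/t$ with $G_i\in\Gamma(U,\cO)$. Then
\[
\varphi(g^a)=t^{-n}\varphi\big(G^at^{nq-|a|}\big)
=t^{-n}\varphi\Big(G^a\cdot\prod_{i=1}^nt^{q-1-a_i}\cdot t^n\Big).
\]
Apply the definition on $U$ to the list consisting of $G_1,\dots,G_n$, of $n$ copies of $t$, and of $t^n$. The last assertion follows by covering an open subscheme by such principal open subsets.
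\end{proof}

\subsection{The projective and graded cases}

\begin{prop}\label{proj}
On a projective scheme $Z$, the family of all Cartier maps is bounded.
\end{prop}

\begin{proof}
Embed $Z$ in a projective space, let $t$ be a homogeneous coordinate, and let $U=\{t\neq0\}$. Write $g_i=G_i/t^b$ with $G_i\in H^0(Z,\cO(b))$. A Cartier map $\varphi$ of level $e$ on $Z_s$, tensored with $\cO(bn)$, gives a map $F^e_*\cO(bnq)\to\cO(bn)$. For $a<q$, the section $t^{bnq}g^a$ extends to a global section of $\cO(bnq)$. Therefore
\[
\varphi(g^a)\in t^{-bn}H^0(Z_s,\cO(bn)).
\]
Cohomology of the single sheaf $\cO(bn)$ commutes with base change after enlarging $A$. So we may take for $N$ the image of $t^{-bn}H^0(Z_A,\cO(bn))$.
\end{proof}

\begin{prop}\label{gr}
Let $S=\bigoplus_{d\geq0}S_d$ be a finitely generated graded algebra with $S_0=K$. There is a bounded family $\cC$ on $\Spec S$ such that, whenever $S_s$ is F pure, $\cC_s$ contains splittings of arbitrarily large level.
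\end{prop}

\begin{proof}
Choose a graded model. Let $\cC_s$ consist of the Cartier maps sending degree $d$ to degree $d/q$, and to zero if $q\nmid d$. If all components of the $g_i$ have degree at most $b$, then all components of $\varphi(g^a)$ have degree at most $bn$. So the family is bounded.

Let $\varphi$ be any splitting of $S_s$. For $r$ homogeneous of degree $d$, let $\varphi'(r)$ be the component of $\varphi(r)$ of degree $d/q$. Then $\varphi'$ is a splitting in $\cC_s$, and so are its iterates.
\end{proof}

\subsection{The Gorenstein and $\mathbb{Q}$-Gorenstein cases}
On an affine scheme of positive dimension we cannot expect all Cartier maps to form a bounded family, since they form a module over the coordinate ring. We bound a set of generators of this module instead.

For an effective $\mathbb{Q}$-divisor $\Delta$ on a normal variety, a \emph{$\Delta$-Cartier map} of level $e$ is a Cartier map that extends to a map $F^e_*\cO(\lceil(q-1)\Delta\rceil)\to\cO$. Such maps are closed under composition, and under multiplication by functions on either side. When $\Delta=0$ we use the term for all Cartier maps, and normality is not needed.

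\begin{prop}\label{Gor}
Let $X=\Spec S$. Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ is a normal variety, $\Delta$ is an effective $\mathbb{Q}$-divisor, and $m(K_X+\Delta)$ is principal for some $m>0$.
\item[(b)] $X$ is connected and Gorenstein, $\omega_X\cong\cO_X$, and $\Delta=0$.
\end{enumerate}
Then there is a bounded family $\cC$ on $X$ such that, for all $s$ and $e$, the members of $\cC_s$ of level $e$ generate the $S_s$-module of $\Delta_s$-Cartier maps of level $e$. Here $S_s$ acts by multiplying the values.
\end{prop}

\begin{proof}
Let $x=(x_1,\dots,x_r)$ generate $S_A$ over $A$. The monomials $x^c$ with $c<q$ generate $F^e_*S_s$ over $S_s$.

(a) Choose a nonzero rational top form $\eta$, put $K_X=\dv\eta$, and take $m$ and a rational function $v$ with $m(K_X+\Delta)=\dv v$. For $0\leq b<m$ choose a finite set $W_b$ of nonzero generators of the $S$-module $H^0(X,\lfloor-b(K_X+\Delta)\rfloor)$. Let $\overline X$ be a normal projective compactification, with an effective Cartier divisor $B$ whose support is $\overline X\setminus X$. Put $K_{\overline X}=\dv_{\overline X}\eta$.

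Choose a model such that the $\overline X_s$ are normal varieties, and such that the divisors of $\eta$, $v$, the $x_i$ and the elements of the $W_b$ commute with reduction. We also require that $W_b$ generates $H^0(X_s,\lfloor-b(K_{X_s}+\Delta_s)\rfloor)$. This is possible because only finitely many reflexive sheaves are involved.

For a rational function $u$ on $X_s$ put
\[
\varphi_u(g)=\Tr^e(gu\eta)/\eta ,
\]
where $\Tr^e$ is the trace of Frobenius on top forms. By duality for Frobenius, on a normal variety the maps $F^e_*\cO(E)\to\cO(E')$ are exactly the $\varphi_u$ with
\begin{equation}\label{duality}
\dv u+(1-q)\dv\eta+qE'-E\geq0
\end{equation}
or $u=0$; see \cite[Section 1.3]{BK} and \cite{SS}. Write $q-1=ml+b$ with $0\leq b<m$. Then the $\Delta_s$-Cartier maps of level $e$ are the $\varphi_u$ with
\[
u\in H^0\big(X_s,\lfloor-(q-1)(K_{X_s}+\Delta_s)\rfloor\big)
=v^l\,H^0\big(X_s,\lfloor-b(K_{X_s}+\Delta_s)\rfloor\big).
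\]
Since $h\varphi_u=\varphi_{h^qu}$, they are generated by the maps
\[
\varphi_u,\qquad u=v^lwx^c,\quad w\in W_b,\quad c<q .
\]
Let $\cC_s$ consist of these maps, for all $e$.

The functions $v,w,x_i$ and the form $\eta$ have fixed orders along the components of $B_s$, and the exponents $l,c_i$ are less than $q$. So there is an integer $d$, independent of $s$ and $e$, such that each of these $u$ satisfies
\[
\dv u+(1-q)K_{\overline X_s}+qdB_s\geq0\quad\text{on }\overline X_s .
\]
Given $g_1,\dots,g_n$, choose $d'\geq 0$ such that they lie in $H^0(\overline X,d'B)$. Then $g^a\in H^0(\overline X_s,qnd'B_s)$ for $a<q$, and \eqref{duality} gives
\[
\varphi_u(g^a)\in H^0\big(\overline X_s,(d+nd')B_s\big).
\]
We conclude as in Proposition \ref{proj}.

(b) Let $\overline X\subset\mathbb{P}^r$ be the schematic closure of $X\subset\mathbb{A}^r=\{t\neq0\}$. It has pure dimension, say $d$. Put $\omega=\mathcal{E}xt^{r-d}(\cO_{\overline X},\omega_{\mathbb{P}^r})$. After enlarging $A$, the formation of $\omega$ commutes with reduction, each $X_s$ is Gorenstein, and a fixed section $\eta$ generates $\omega_s$ on $X_s$.

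The trace $\Tr^e:F^e_*\omega_s\to\omega_s$ is defined on all of $\overline X_s$. By duality, every Cartier map of level $e$ on $X_s$ has the form $\varphi_u(g)=\Tr^e(gu\eta)/\eta$ with $u\in S_s$. Let $\cC_s$ consist of the $\varphi_{x^c}$ with $c<q$. These generate, as before.

Given $g_1,\dots,g_n$, choose $b\geq1$ such that the $t^bg_i$ extend to sections of $\cO_{\overline X}(b)$ and $t^b\eta$ extends to a section of $\omega(b)$. Put $b'=b(n+1)+r$. For $a,c<q$, the section $t^{b'q}g^ax^c\eta$ extends to a section of $\omega_s(b'q)$. Hence
\[
\varphi_{x^c}(g^a)\in(t^{b'}\eta)^{-1}H^0(\overline X_s,\omega_s(b')),
\]
and base change for the single sheaf $\omega(b')$ finishes the proof.
\end{proof}

\section{A coherent subsheaf independent of the prime}\label{key}

The next proposition does not assume that $f$ is split. We let Cartier maps of $X_s$ act on $f_{s*}\cO_{X_s}$, and on $\cO_{Y_s}$ through $f_s^{\#}$.

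\begin{prop}\label{keyprop}
Let $f:X\to Y$ be a morphism of $K$-schemes and $\cC$ a bounded family on $X$. After enlarging $A$, there is a coherent subsheaf $\cM_A\subset f_{A*}\cO_{X_A}$ containing $1$ such that, for every $s$:
\begin{enumerate}
\item the map $\cM_s\to f_{s*}\cO_{X_s}$ is injective;
\item $\varphi(\cO_{Y_s})\subset\cM_s$ for every $\varphi\in\cC_s$;
\item for each coherent subsheaf $\cN\subset f_{s*}\cO_{X_s}$, we have $\varphi(\cN)\subset\cM_s$ for every $\varphi\in\cC_s$ of sufficiently large level.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a finite affine open cover of $Y$, and let $V=\Spec R$ be one of its members. By Lemma \ref{localize}, $U=f^{-1}V$ is covered by finitely many affine open subsets $U_j$ on which $\cC$ is bounded. Choose algebra generators $y$ of $R_A$ and $x_j$ of $\Gamma(U_{j,A},\cO)$; these are tuples. Apply Definition \ref{defbounded} on $U_j$ to the list $(x_j,y)$. We obtain finitely generated $A$-modules $N_j\subset\Gamma(U_{j,A},\cO)$ with
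\begin{equation}\label{monomials}
\varphi(x_j^cy^a)\in\operatorname{Im}(N_{j,s})\qquad(\varphi\in\cC_s\text{ of level }e,\quad a,c<q).
\end{equation}

Consider the difference of restrictions
\[
\delta:\bigoplus_jN_j\longrightarrow\prod_{j,l}\Gamma(U_{j,A}\cap U_{l,A},\cO).
\]
Its kernel $N_V$ is a finitely generated $A$-submodule of $\Gamma(U_A,\cO)$. The target is a finitely generated $A$-algebra, since the intersections are affine. So by Lemma \ref{free}(2) we may assume that, for every $s$,
\begin{equation}\label{glue}
h\in\Gamma(U_s,\cO),\quad h|_{U_{j,s}}\in\operatorname{Im}(N_{j,s})\ \text{for all }j
\quad\Longrightarrow\quad h\in\operatorname{Im}(N_{V,s}).
\end{equation}

The sheaf $f_{A*}\cO_{X_A}$ is quasi-coherent on a Noetherian scheme, so it is the union of its coherent subsheaves. Choose one of them, $\cM_A$, which contains $1$ and satisfies $N_V\subset\cM_A(V_A)$ for each of the finitely many $V$.

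The module $M=\cM_A(V_A)$ is a finitely generated $R_A$-submodule of the finitely generated $R_A$-algebra $\prod_j\Gamma(U_{j,A},\cO)$. By Lemma \ref{free}(1) we may assume that $M_s\to\prod_j\Gamma(U_{j,s},\cO)$ is injective for all $s$. This map factors through $\Gamma(U_s,\cO)$, which proves (1).

Now fix $s$ and $u\in\Gamma(U_s,\cO)$. On each $U_{j,s}$ write $u$ as a polynomial in $x_j$ over $k$. Let $\varphi\in\cC_s$ have level $e$, and suppose that $q$ exceeds every exponent in these polynomials. For $u=1$ this is no restriction. Since $k$ is perfect, \eqref{monomials} shows that $\varphi(uy^a)|_{U_{j,s}}\in\operatorname{Im}(N_{j,s})$ for all $j$ and all $a<q$. By \eqref{glue}, $\varphi(uy^a)\in M_s$.

Every $r\in R_s$ can be written as $r=\sum_{a<q}r_a^qy^a$ with $r_a\in R_s$. Hence
\[
\varphi(ur)=\sum_{a<q}r_a\,\varphi(uy^a)\in M_s .
\]
Thus $\varphi(R_su)\subset M_s$. Taking $u=1$ gives (2). Letting $u$ run through finite generating sets of the modules $\cN(V_s)$ gives (3).
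\end{proof}

\section{Pure subrings}\label{pure}

In this section $R\subset S$ is a pure extension of finitely generated $K$-algebras, and $f:X=\Spec S\to Y=\Spec R$. A retraction onto $R$ need not send units to units. The following lemma supplies, over each point of $Y_s$, a point of $X_s$ and a linear map that does preserve values there.

\begin{lem}\label{points}
Let $M_A\subset S_A$ be a finitely generated $R_A$-submodule containing $1$. For almost all $s$ the following holds. For every closed point $y\in Y_s$ there are a closed point $x\in X_s$ over $y$ and an $R_s$-linear map $\rho:M_s\to R_s$ such that
\[
\rho(m)(y)=m(x)\qquad\text{for all }m\in M_s .
\]
\end{lem}

\begin{proof}
Put $M=M_A\otimes_AK$. Let $m_1,\dots,m_n$ generate $M_A$, and let $\rho_1,\dots,\rho_l$ generate $\Hom_R(M,R)$. We may assume that the $\rho_i$ are defined over $A$. Let $\Sigma\subset X_A$ be the set of points $x$ at which the vector $(m_j(x))_j$ lies in the span of the $l$ vectors $(\rho_i(m_j)(x))_j$. This is a rank condition, so $\Sigma$ is constructible and its formation commutes with base change.

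A closed point $x\in\Sigma_s$ has the required property for $y=f_s(x)$, with $\rho$ a $k$-linear combination of the $\rho_i$. By Chevalley's theorem, it therefore suffices to prove that $f(\Sigma_K)$ contains every closed point of $Y$. Indeed, $Y_A\setminus f_A(\Sigma)$ is then a constructible set missing the generic fibre, and it becomes empty after inverting an element of $A$.

Let $y\in Y$ be a closed point, with maximal ideal $\mathfrak m$, and put
\[
M^0=\{m\in M:\ \rho(m)\in\mathfrak m\ \text{for all }\rho\in\Hom_R(M,R)\}.
\]
We claim that $M^0S\neq S$. Otherwise $1=\sum_jh_ju_j$ with $h_j\in S$ and $u_j\in M^0$. By purity there is a retraction $\sigma:R+\sum_jh_jM\to R$. Each map $m\mapsto\sigma(h_jm)$ belongs to $\Hom_R(M,R)$. Thus $1=\sum_j\sigma(h_ju_j)\in\mathfrak m$, a contradiction.

Choose a closed point $x\in X$ at which $M^0$ vanishes. Since $\mathfrak m\subset\mathfrak mM\subset M^0$, it lies over $y$. Evaluation at $x$ is a linear form on the finite dimensional space $M/\mathfrak mM$. It vanishes on the common kernel $M^0/\mathfrak mM$ of the forms $m\mapsto\rho_i(m)(y)$, so it is a linear combination of them. That is, $x\in\Sigma_K$.
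\end{proof}

\begin{thm}\label{local}
Assume that $X$ is Gorenstein and $\Delta=0$, or that $X$ is a normal variety and $\Delta$ is an effective $\mathbb{Q}$-divisor with $K_X+\Delta$ being $\mathbb{Q}$-Cartier. For almost all $s$, over every closed point $y\in Y_s$ there is a closed point $x\in X_s$ with the following property. For every $e$ and every $\Delta_s$-Cartier map $\varphi$ of level $e$ on $\cO_{X_s,x}$, there is a Cartier map $\psi$ of level $e$ on $R_s$ such that
\[
\psi(r)(y)=\varphi(r)(x)\qquad\text{for all }r\in R_s .
\]
\end{thm}

\begin{proof}
Cover $X$ by finitely many affine open subsets satisfying the hypothesis of Proposition \ref{Gor}. Their disjoint union $X'=\Spec S'$ is faithfully flat over $X$, so $R\to S'$ is pure. The families of Proposition \ref{Gor}, each extended by zero to the other components, form a bounded family $\cC$ on $X'$.

Proposition \ref{keyprop} for $X'\to Y$ gives a module $M_A\subset S'_A$. Apply Lemma \ref{points} to it. Given $s$ and $y$, we obtain a point $x\in X'_s$, which we identify with its image in $X_s$, and a map $\rho:M_s\to R_s$.

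Write $\varphi=\sum_ih_i\varphi_i$ with $h_i\in\cO_{X_s,x}$ and $\varphi_i\in\cC_s$ of level $e$. By Proposition \ref{keyprop}(1) and (2), the compositions $\rho\circ\varphi_i|_{R_s}$ are well defined Cartier maps on $R_s$. Put
\[
\psi=\sum_ih_i(x)\,\rho\circ\varphi_i|_{R_s}.
\]
Then $\psi(r)(y)=\sum_ih_i(x)\varphi_i(r)(x)=\varphi(r)(x)$.
\end{proof}

Let $\mathfrak a$ be an ideal and $t\geq0$. Recall that a triple $(S_s,\Delta_s,\mathfrak a^t)$ is \emph{sharply F pure} if, in each of its local rings, some $\Delta_s$-Cartier map of some level $e$ sends an element of $\mathfrak a^{\lceil t(q-1)\rceil}$ to a unit. For a domain, the triple is \emph{strongly F regular} if for every $c\neq0$ the same is true with $c\,\mathfrak a^{\lceil t(q-1)\rceil}$ in place of $\mathfrak a^{\lceil t(q-1)\rceil}$.

\begin{cor}\label{Fpure}
Under the assumptions of Theorem \ref{local}, the following hold for almost all $s$, for all ideals $\mathfrak a\subset R_s$ and all $t\geq0$.
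\begin{enumerate}
\item If $(S_s,\Delta_s,(\mathfrak aS_s)^t)$ is sharply F pure, then so is $(R_s,\mathfrak a^t)$. In particular, if $\Delta=0$ and $S_s$ is F pure, then $R_s$ is F pure.
\item If $S$ is a domain and $(S_s,\Delta_s,(\mathfrak aS_s)^t)$ is strongly F regular, then so is $(R_s,\mathfrak a^t)$.
\item If $S$ is a domain, $S_s$ is strongly F regular and $(S_s,\Delta_s)$ is sharply F pure, then $R_s$ is strongly F regular.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $y$ and take $x$ as in the theorem.

For (1), suppose that $\varphi(\sum_ih_ia_i)$ is a unit at $x$, where $h_i\in\cO_{X_s,x}$ and $a_i\in\mathfrak a^{\lceil t(q-1)\rceil}$. Then $\varphi(h_ia_i)$ is a unit for some $i$. The theorem, applied to the map $g\mapsto\varphi(h_ig)$, gives $\psi$ with $\psi(a_i)(y)\neq0$.

When $S$ is a domain, we may assume that $S_s$ is a domain and, by Lemma \ref{free}(1), that $R_s\to S_s$ is injective. So a nonzero $c\in R_s$ remains nonzero at $x$, and the same argument with $ca_i$ proves (2).

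For (3), we use the notation from the proof of the theorem. Given $0\neq c\in R_s$, choose a Cartier map $\chi$ on $S_s$ with $\chi(c)=1$. Its image $\chi(R_s)$ is a finitely generated $R_s$-module. Iterating a $\Delta_s$-Cartier splitting at $x$ gives such splittings of arbitrarily large level. Since $\cC_s$ generates, there are $\varphi\in\cC_s$ of arbitrarily large level with $\varphi(1)(x)\neq0$. By Proposition \ref{keyprop}(3), one of them satisfies $\varphi(\chi(R_s))\subset M_s$. Then $\rho\circ\varphi\circ\chi|_{R_s}$ is a Cartier map on $R_s$ sending $c$ to a unit at $y$.
\end{proof}

Part (3) needs only an F pure boundary on $X$, whereas the route through \cite{Zh} needs a klt boundary. We next apply (1) to stacks of the kind that occur as special fibres of semistable degenerations. Their good moduli spaces need not be normal or $\mathbb{Q}$-Gorenstein.

\begin{cor}\label{stack}
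Let $\mathfrak X$ be an algebraic stack of finite type over $K$ with a good moduli space $\pi:\mathfrak X\to Y$, where $Y$ is a $K$-scheme. Suppose that $\mathfrak X$ has normal crossings, that is, it has a smooth cover by schemes \'etale over hypersurfaces $\{z_1\cdots z_r=0\}\subset\mathbb{A}^n$. Then all local rings of $Y_s$ are F pure for almost all $s$.
\end{cor}

\begin{proof}
We may assume that $Y=\Spec R$. Choose such a cover $\Spec S\to\mathfrak X$. For every $R$-module $N$ we have $N=\Gamma(\mathfrak X,\pi^*N)$ by \cite[Proposition 4.5]{Al}, and this embeds in $N\otimes_RS$. So $R\to S$ is pure. The ring $S$ is Gorenstein. The hypersurfaces $z_1\cdots z_r=0$ are F split in every characteristic, and splittings lift along \'etale maps, so $S_s$ is F pure for almost all $s$. Now apply Corollary \ref{Fpure}(1).
\end{proof}

\section{Globally F regular type varieties and the main theorem}\label{global}

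We first state the global result for an arbitrary bounded family.

\begin{prop}\label{descent}
Let $f:X\to Y$ be finitely split and let $\cC$ be a bounded family on $X$. For almost all $s$:
\begin{enumerate}
\item if $\cC_s$ contains a splitting, then $Y_s$ is F split;
\item if $X$ is a normal variety, $X_s$ is globally F regular and $\cC_s$ contains splittings of arbitrarily large level, then $Y_s$ is globally F regular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\cM_A$ from Proposition \ref{keyprop}. Since $K$ is flat over $A$, the sheaf $\cM=\cM_A\otimes_AK$ is a coherent subsheaf of $f_*\cO_X$. So there is a map $\rho:\cM\to\cO_Y$ with $\rho(1)=1$. It is a map of coherent sheaves, and is therefore defined over $A$ after enlarging $A$. If $\varphi\in\cC_s$ is a splitting of level $e$, then
\[
F^e_*\cO_{Y_s}\xrightarrow{\ \varphi\ }\cM_s\xrightarrow{\ \rho_s\ }\cO_{Y_s}
\]
is well defined by Proposition \ref{keyprop}(1) and (2), and it sends $1$ to $1$.

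(2) By Lemma \ref{normal}, $Y$ is a normal variety. Let $Y^\circ$ be its smooth locus. For almost all $s$, the scheme $Y_s$ is a normal variety, $f_s$ is dominant, and $Y^\circ_s$ is smooth with complement of codimension at least two. So it suffices to treat $f^{-1}Y^\circ\to Y^\circ$, which satisfies the same hypotheses by Lemma \ref{localize}. We therefore assume that $Y_s$ is smooth, and we choose $\cM_A$ and $\rho$ as in (1).

Let $D$ be an effective divisor on $Y_s$. It is Cartier. Since $X_s$ is globally F regular, there is a map $F^e_*\cO_{X_s}(f_s^*D)\to\cO_{X_s}$ sending $1$ to $1$. It induces a map
\[
\chi:F^e_*\cO_{Y_s}(D)\longrightarrow f_{s*}\cO_{X_s},\qquad\chi(1)=1 .
\]
The image $\cN$ of $\chi$ is coherent, because Frobenius is finite. By Proposition \ref{keyprop}(3), there is a splitting $\varphi\in\cC_s$, say of level $e'$, with $\varphi(\cN)\subset\cM_s$. The composition
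\[
F^{e+e'}_*\cO_{Y_s}(D)\xrightarrow{\ \chi\ }F^{e'}_*\cN\xrightarrow{\ \varphi\ }\cM_s\xrightarrow{\ \rho_s\ }\cO_{Y_s}
\]
sends $1$ to $1$, as required.
\end{proof}

\begin{cor}\label{graded}
Let $S$ be a finitely generated $\mathbb{N}$-graded algebra with $S_0=K$, and let $R\subset S$ be a finitely generated pure subalgebra, not necessarily graded. For almost all $s$, if $S_s$ is F pure then so is $R_s$. If $S$ is a normal domain, the same holds for strong F regularity.
\end{cor}

\begin{proof}
Combine Propositions \ref{gr} and \ref{descent}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $X$ be an open subscheme of a projective $K$-scheme $Z$, and let $f:X\to Y$ be finitely split. For almost all $s$:
\begin{enumerate}
\item if $Z_s$ is F split, then so is $Y_s$;
\item if $Z$ is a normal variety and $Z_s$ is globally F regular, then so is $Y_s$.
\end{enumerate}
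Consequently, if $Z$ is of F split type or of globally F regular type, then so is $Y$. This remains true if ``type'' is defined by almost all reductions instead of a dense set.
\end{thm}

\begin{proof}
Let $\cC_s$ be the set of restrictions to $X_s$ of all Cartier maps of $Z_s$. This family is bounded by Proposition \ref{proj} and Lemma \ref{localize}. If $Z_s$ is F split, then $\cC_s$ contains a splitting together with all its iterates. If $Z_s$ is globally F regular, then it is F split and $X_s$ is globally F regular. So (1) and (2) follow from Proposition \ref{descent}. The last assertions follow because dense sets of reductions remain dense when $A$ is enlarged.
\end{proof}

\begin{cor}
Let $Z$ be a projective scheme of F split type, or a normal projective variety of globally F regular type. Let a reductive group $G$ act on an open subscheme $X\subset Z$ with a good quotient $Y$. Then $Y$ is of the same type as $Z$. In the globally F regular case, if $Y$ is projective then $H^i(Y,\mathcal L)=0$ for all $i>0$ and all nef line bundles $\mathcal L$.
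\end{cor}

\begin{proof}
The Reynolds operator splits $\cO_Y\to f_*\cO_X$, so Theorem \ref{main} applies. The action need not extend to $Z$. The vanishing holds on every projective variety of globally F regular type \cite[Corollary 5.5]{Sm}.
\end{proof}

Finally, we remove $p$-compatibility from \cite[Proposition 2.10]{SZ}, the criterion used for the moduli spaces in \cite{SZ} and \cite{WW}, and extend it to F split type. Apart from the assumption on $Z$, all its hypotheses are now checked in characteristic zero.

\begin{cor}
Let $G$ be reductive, and let $\hat f:\cR'\to\cR$ be an equivariant morphism of normal $G$-varieties with $\hat f_*\cO_{\cR'}=\cO_{\cR}$. Let $\cR'^{ss}\subset\cR'$ and $\cR^{ss}\subset\cR$ be invariant open subsets with good quotients $\pi':\cR'^{ss}\to Z$ and $\pi:\cR^{ss}\to Y$, where $Z$ is projective. Suppose that there is an invariant open subset $W\subset\cR'^{ss}$ such that
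\[
\operatorname{codim}(\cR'\setminus W)\geq2,\qquad
\hat X=\pi'^{-1}\pi'(\hat X),\quad\text{where }\hat X=W\cap\hat f^{-1}(\cR^{ss}).
\]
If $Z$ is of F split type or of globally F regular type, then so is $Y$.
\end{cor}

\begin{proof}
We follow the characteristic zero part of the argument of Sun and Zhou. The set $X=\pi'(\hat X)$ is open in $Z$ and is a good quotient of $\hat X$. So $\pi\circ\hat f$ induces a morphism $f:X\to Y$. For $V\subset Y$ open,
\[
\cO_Y(V)=\Gamma(\hat f^{-1}\pi^{-1}V,\cO)^G
=\Gamma(W\cap\hat f^{-1}\pi^{-1}V,\cO)^G=\cO_X(f^{-1}V),
\]
where the middle equality uses normality and the codimension bound. Thus $f_*\cO_X=\cO_Y$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
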